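\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathscr D}
\newcommand{\W}{\mathcal W}
\newcommand{\NE}{\mathcal N}
\newcommand{\T}{\mathsf T}
\newcommand{\ep}{\varepsilon_{\mathrm{pkt}}}
\newcommand{\Area}{\operatorname{Area}}

\title{Critical Coupling and Neck Energy\\ for the Green--Potential Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang proved that the Green--potential heat flow is global when its coupling is large, and that its limiting energy splits into harmonic components and undetermined neck energies. We find the optimal coupling threshold. The flow is global whenever $\kappa\W_*>2\pi$, where $\W_*$ is the least packet weight of a harmonic sphere, and energy then concentrates no faster than an explicit power of time. For every global solution, the necks carry no area and their total energy does not depend on the sequence of times. Above the threshold this energy is zero if the bubble trees do not branch, for instance if the initial energy is less than twice the least energy of a harmonic sphere. An example with a real-analytic target shows that the threshold and the rate are sharp, and that the no-neck property can fail along every sequence of times.
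\end{abstract}

\section{Introduction}

The harmonic map heat flow from a surface can lose regularity by concentrating energy \cite{Struwe,CDY}. Along suitable times the concentrated energy is carried by harmonic spheres \cite{DT}, and at infinite time these are attached to the limit map without necks \cite{QT}. For maps $\R^2\to S^2$, Jendrej, Lawrie and Schlag \cite{JLS} obtained the energy decomposition along arbitrary sequences of times.

One can slow concentration by enlarging the domain conformally, as in Park's conformal heat flow \cite{Park}. Zhang \cite{Z} determines the conformal factor from the current map. For a closed connected surface $(\Sigma,h)$ and a closed manifold $(N,g_N)$, the \emph{Green--potential heat flow} (GPHF) is
\begin{equation}\label{eq:flow}
 \partial_tf=e^{-2\phi}\tau_h(f),\qquad -\Delta_h\phi=S_f,\qquad \int_\Sigma\phi\,dA_h=0.
\end{equation}
The source $S_f$ is a coupling constant $\kappa>0$ times a superposition of energy packets modeled on the renormalization of \cite{PW}.

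The main results of \cite{Z} are global existence for large $\kappa$ and, along a subsequence of any $t_j\to\infty$, a bubble tree with
\begin{equation}\label{eq:split}
 E_\infty:=\lim_{t\to\infty}E(f(t))=E(Q_*)+\sum_\alpha E(Q_\alpha)+\NE .
\end{equation}
Here $Q_*$ is a harmonic map on $\Sigma$, the $Q_\alpha$ are harmonic spheres, and $\NE\ge0$ is the energy left on the necks. The sequel \cite{Z2} treats a corotational example on a disk, with the source of the standard sphere normalized to mass $2\pi$. There the flow is global, and the energy and image diameter of the necks vanish. We study how much coupling is needed in general, and what the necks can carry.

Section~2 recalls the construction and the results of \cite{Z} that we use. Section~3 proves global existence for
\[
 \kappa>\kappa_*:=2\pi/\W_*,
\]
where $\W_*$ is the least packet weight of a harmonic sphere, and bounds the rate of concentration (Theorem~\ref{thm:global}). With the constants chosen in \cite{Z}, the hypothesis there requires $\kappa>88$. For the same packet data, $\kappa_*<1/48$. Section~4 proves an area identity for every global solution and shows that $\NE$ is the same for all sequences of times (Theorem~\ref{thm:invariant}). It then proves $\NE=0$ when $\kappa>\kappa_*$ and the trees are unbranched, for any target and any number of bubbles (Theorem~\ref{thm:identity}). Section~5 gives initial maps that blow up in finite time for every $\kappa<\kappa_*$ and form a neck of positive length for every $\kappa>\kappa_*$ (Theorem~\ref{thm:example}). We do not decide global existence at $\kappa=\kappa_*$, or whether $\NE$ can be positive for branched trees.

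\section{The Green--Potential Heat Flow}

Embed $N$ isometrically in $\R^L$, write $d=d_h$, and put $d\mu_f=e(f)\,dA_h$ with $e(f)=\frac12|df|^2$. Let $\hbar_N$ be the least energy of a nonconstant harmonic sphere in $N$. Fix an upper bound $E_0$ for the initial energy, a radius $r_*>0$ at most a tenth of the convexity radius, and a smooth nonincreasing $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. A \emph{packet} is a pair $(p,q)\in\Sigma\times(0,r_*)$. Its mass and moment are
\[
 M_f=\int\chi\Bigl(\frac{d(p,y)}q\Bigr)d\mu_f(y),\qquad
 I_f=\min_{b\in\overline{B_{2q}(p)}}\int\chi\Bigl(\frac{d(p,y)}q\Bigr)\frac{d(b,y)^2}{q^2}\,d\mu_f(y).
\]
When $M_f>0$, the minimizer is denoted by $b_f(p,q)$.

By elliptic estimates there is $\delta=\delta(N)>0$ such that every harmonic $\omega:\R^2\to N$ with $|d\omega|\le|d\omega(0)|=1$ has $|d\omega|\ge\frac12$ on $B_{4\delta}$. As in \cite[Section~4]{Z}, fix
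\begin{equation}\label{eq:compat}
 0<\ep<\min\{\pi\delta^2/64,\,E_0\}.
\end{equation}
Let $\Gamma_1$ and $\Gamma_2$ be smooth nondecreasing functions into $[0,1]$ that rise from $0$ to $1$ on $[\ep/4,\ep/2]$ and $[\rho_-,\rho_+]$, respectively, where $\rho_+=4\rho_-=\frac14\sqrt{\ep/E_0}$. Set
\[
 W_f=\Gamma_1(M_f)\,\Gamma_2\bigl(\sqrt{I_f/M_f}\bigr),\qquad
 d\Lambda_f=W_f\,\frac{dA_h(p)\,dq}{q^3},
\]
with $W_f=0$ where $M_f=0$. The source $S_f$ is the mean-zero part of $\kappa\int H_{q^2}(\cdot,b_f(p,q))\,d\Lambda_f$, where $H$ is the heat kernel. A packet is \emph{active} if $W_f>0$. In that case
\begin{equation}\label{eq:active}
 M_f>\ep/4,\qquad I_f>\rho_-^2\ep/4 .
\end{equation}

For $E(f)\le E_0$, the total mass of $\Lambda_f$ is uniformly bounded \cite[Lemma~2.3]{Z}. Since $d(p,b_f)\le2q$, the kernel estimate \cite[Lemma~5.1]{Z} gives
\begin{equation}\label{eq:potential}
 2\phi(x)=\frac\kappa\pi\int\log\frac{D_\Sigma}{q+d(x,p)}\,d\Lambda_f(p,q)+O(1),
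\end{equation}
uniformly in $x$ and $f$. Here $D_\Sigma=1+\operatorname{diam}\Sigma+r_*$, so the integrand is positive.

A \emph{frame} is a sequence $(x_j,r_j)$ in $\Sigma\times(0,\infty)$ with $r_j\to0$. Its charts $\Psi_j$ are translations and dilations of charts in a fixed isothermal atlas, normalized by $\Psi_j(0)=x_j$ and $\Psi_j^*h=r_j^2|d\xi|^2$ at the origin. Two frames are \emph{equivalent} if $r_j/r_j'+r_j'/r_j+d(x_j,x_j')^2/(r_jr_j')$ is bounded, and \emph{orthogonal} if it tends to infinity.

The next two propositions are due to Zhang. They hold for every $\kappa>0$. The proof of the first does not involve the size of $\kappa$, and \cite[Section~5]{Z} uses it only to know that the solution is global.

\begin{proposition}[{\cite[Theorems~3.1 and~3.6, Lemma~4.3]{Z}}]\label{prop:local}
Each $f_0\in H^3(\Sigma,N)$ with $E(f_0)\le E_0$ generates a unique maximal solution on $[0,T_{\max})$, smooth for $t>0$. Its energy $E(t)=E(f(t))$ satisfies
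\[
 -E'(t)=\D(t):=\int_\Sigma e^{-2\phi}|\tau_h(f)|^2\,dA_h.
\]
If $T_{\max}<\infty$, there are $t_j\uparrow T_{\max}$ and a frame in which $f(t_j)\circ\Psi_j$ converges strongly in $H^1_{\rm loc}(\R^2)$ to a nonconstant harmonic map.
\end{proposition}

\begin{proposition}[{\cite[Proposition~5.3, Section~5.3, Theorem~5.4]{Z}}]\label{prop:tree}
Let $T_{\max}=\infty$ and $t_j\to\infty$. Along a subsequence there are a harmonic map $Q_*:\Sigma\to N$, pairwise orthogonal frames $(x^\alpha_j,r^\alpha_j)$, and nonconstant harmonic maps $Q_\alpha:\R^2\to N$ of finite energy, $1\le\alpha\le k$ with $k\ge0$, having the following properties.
\begin{enumerate}
\item The maps $f(t_j)$ converge to $Q_*$ weakly in $H^1$, and strongly on compact sets that avoid the points $\lim_jx_j^\alpha$.
\item In any frame $(x_j,r_j)$, a further subsequence of $f(t_j)\circ\Psi_j$ converges strongly in $H^1_{\rm loc}(\R^2\setminus Z)$. Here $Z$ consists of the finite limits of $\Psi_j^{-1}(x_j^\alpha)$ for those $\alpha$ with $r_j^\alpha=o(r_j)$. The limit is $Q_\alpha$, up to a similarity, if the frame is equivalent to the $\alpha$th frame. It is constant if the frame is orthogonal to all of them.
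\item Together with finitely many constant branching components, these maps are the vertices of a tree rooted at $Q_*$. The surface is partitioned into a core for each vertex and a neck for each edge. In the chart of a vertex, the cores exhaust the domain minus a finite set, and the $L^2$ distance on the core between the differentials of $f(t_j)$ and of the vertex map tends to zero. Each neck is an annulus $B_{\varrho_j^+}(y_j)\setminus B_{\varrho_j^-}(y_j)$ with
\begin{equation}\label{eq:neck}
 \varrho_j^+\to0,\qquad
 \sup_{\varrho_j^-\le\varrho\le\varrho_j^+}E\bigl(f(t_j);B_{K\varrho}(y_j)\setminus B_{\varrho/K}(y_j)\bigr)\to0
 \quad\text{for all }K>1.
\end{equation}
\end{enumerate}
\end{proposition}

Part~(3) is the partition of \cite[Section~5.3]{Z} with its exhaustion parameter tending slowly to infinity. Property \eqref{eq:neck} is part~(2) for the frames $(y_j,\varrho_j)$ in a neck, where the limit is constant and $Z=\{0\}$. We call $(t_j)$ a \emph{tree sequence} if these conclusions hold. The total energy of its necks converges to the number $\NE$ in \eqref{eq:split}.

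We also need the transport estimate of \cite[Lemma~5.2]{Z} in a form whose errors can be summed along a neck; see also \cite{JLS}. Let $\Psi:U\to\Sigma$ be a fixed conformal chart on a bounded domain in the plane or the flat cylinder, with $\Psi^*h=\varpi|d\xi|^2$. Then $v=f\circ\Psi$ solves $v_t=\beta\tau(v)$, where $\beta=\varpi^{-1}e^{-2\phi}\circ\Psi$. Put
\[
 \bar\beta(t)=\sup_U\beta(t,\cdot),\qquad \D_U(t)=\int_U\beta|\tau(v)|^2\,d\xi\le\D(t).
\]

\begin{lemma}\label{lem:transport}
Let $Q:U\to\R^L$ be smooth, let $\zeta\in C_c^\infty(U;[0,1])$, and set $F(t)=\frac12\int\zeta^2|d(v(t)-Q)|^2$. Then
\begin{equation}\label{eq:transport}
 |F'|\le\D_U+\bigl(\|\zeta\Delta Q\|_2+C\sqrt F\bigr)\sqrt{\bar\beta\,\D_U}.
\end{equation}
If $J$ is a compact time interval with $\int_J\bar\beta\le1$, then for every $t'\in J$,
\begin{equation}\label{eq:transport2}
 \sup_JF\le C\Bigl(F(t')+\|\zeta\Delta Q\|_2^2+\int_J\D_U\Bigr).
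\end{equation}
The constants depend only on $\|d\zeta\|_\infty$.
\end{lemma}

\begin{proof}
Since $\langle\Delta v,v_t\rangle=\beta|\tau(v)|^2$, we have
\[
 F'=-\int\zeta^2\beta|\tau(v)|^2+\int\bigl\langle\zeta^2\Delta Q-2\zeta\,d\zeta\cdot d(v-Q),v_t\bigr\rangle .
\]
The bound $\|v_t\|_2^2\le\bar\beta\,\D_U$ gives \eqref{eq:transport}. To obtain \eqref{eq:transport2}, integrate over $J$, use $\int_J\sqrt{\bar\beta\,\D_U}\le(\int_J\D_U)^{1/2}$, and absorb $\sup_J\sqrt F$ by Young's inequality.
\end{proof}

\section{Global Existence above the Critical Coupling}

For a finite-energy map $\omega:\R^2\to N$, define $\Lambda_\omega$ by the formulas of Section~2, using the Euclidean metric and all $q>0$. Its total mass $\W(\omega)$ is invariant under similarities of the plane. It is finite by the proof of \cite[Lemma~2.3]{Z}. Set
\[
 \W_*=\inf\{\W(\omega):\omega\text{ nonconstant and harmonic},\ E(\omega)\le E_0\},
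\]
\[
 \kappa_*=\frac{2\pi}{\W_*},\qquad \gamma_*=\frac{\kappa\W_*}{\pi}=\frac{2\kappa}{\kappa_*}.
\]
We assume that such maps $\omega$ exist. Otherwise Propositions~\ref{prop:local} and~\ref{prop:tree} exclude all concentration.

\begin{lemma}
One has $\kappa_*\le4\ep/(3\pi\delta^2)<1/48$.
\end{lemma}

\begin{proof}
Each $\omega$ extends smoothly to $S^2$ \cite{SU}, so $|d\omega|$ attains its maximum. After a similarity, $e(\omega)\ge1/8$ on $B_{4\delta}$. If $B_q(p)\subset B_{4\delta}$, then $M_\omega\ge\pi q^2/8$ and $I_\omega\ge\pi q^2/16$. Hence $W_\omega(p,q)=1$ if also $q\ge q_0:=2\sqrt{\ep/\pi}$. By \eqref{eq:compat}, $X:=4\delta/q_0>16$. Therefore
\[
 \W(\omega)\ge\pi\int_{q_0}^{4\delta}\frac{(4\delta-q)^2}{q^3}\,dq
 \ge\pi\Bigl(\frac{X^2}2-2X\Bigr)\ge\frac{3\pi}8X^2=\frac{3\pi^2\delta^2}{2\ep}.\qedhere
\]
\end{proof}

For comparison, \cite[Theorem~4.2]{Z} assumes $\kappa\ge2\pi/a_0$, and the constants chosen there give $a_0\le\frac\pi{18}\log\frac32$ regardless of $\ep$. By the lemma, any prescribed $\kappa>0$ exceeds $\kappa_*$ once $\ep$ is small.

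\begin{theorem}[Global existence and concentration rate]\label{thm:global}
If $\kappa>\kappa_*$, then $T_{\max}=\infty$ for every $f_0\in H^3(\Sigma,N)$ with $E(f_0)\le E_0$. Moreover,
\begin{equation}\label{eq:rate}
 \lim_{t\to\infty}\sup_{x\in\Sigma}E\bigl(f(t);B_{t^{-\nu}}(x)\bigr)=0
 \qquad\text{for every }\nu>\nu_*:=\frac1{\gamma_*-2}.
\end{equation}
\end{theorem}

The proof uses Zhang's idea of following a concentration backward in time. We follow the $H^1$ distance to the whole profile, which retains almost all of its packet weight.

\subsection{The formation interval of a bubble}

Given a frame and a compact set $\mathcal K\subset\R^2\times(0,\infty)$, write $\mathcal K_j=\{(\Psi_j(p),r_jq):(p,q)\in\mathcal K\}$.

\begin{lemma}\label{lem:weights}
Suppose that $|p|+2q<R$ on $\mathcal K$. If maps $g_j:\Sigma\to N$ satisfy $d(g_j\circ\Psi_j)\to d\omega$ in $L^2(B_R)$, then $\Lambda_{g_j}(\mathcal K_j)\to\Lambda_\omega(\mathcal K)$.
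\end{lemma}

\begin{proof}
The rescaled metrics converge smoothly, and the energy densities converge in $L^1(B_R)$. Thus masses and moments converge uniformly on $\mathcal K$. The weight is a continuous function of $(M,I)$ because $\Gamma_1$ vanishes near zero. Finally, the pullbacks of $q^{-3}dA_h\,dq$ converge uniformly on $\mathcal K$ to $q^{-3}dp\,dq$.
\end{proof}

\begin{proposition}\label{prop:formation}
Let $t_j\to T_{\max}\le\infty$, fix a frame, and put $v_j(t)=f(t)\circ\Psi_j$. Suppose that $v_j(t_j)\to\omega$ strongly in $H^1_{\rm loc}(\R^2)$, where $\omega$ is harmonic and nonconstant. Let $0<\gamma<\gamma_*$. Then there are $R,c>0$ and intervals $J_j=[s_j,t_j]$ with $s_j\to T_{\max}$ such that, for large $j$ and all $t\in J_j$,
\begin{equation}\label{eq:persist}
 E(v_j(t);B_R)>\frac{\hbar_N}2,\qquad
 \kappa\Lambda_{f(t)}\{(p,q):d(p,x_j)\le Rr_j,\ q\le Rr_j\}\ge\pi\gamma .
\end{equation}
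Moreover, with $\bar\beta_j$ taken in the chart $\Psi_j|_{B_{2R}}$,
\begin{equation}\label{eq:cost}
 \int_{J_j}\sqrt{\bar\beta_j\,\D}\,dt\ge c .
\end{equation}
\end{proposition}

\begin{proof}
Choose a compact $\mathcal K$ with $\kappa\Lambda_\omega(\mathcal K)>\pi\gamma$. Choose $R$ so that $|p|+2q<R$ on $\mathcal K$ and $E(\omega;B_R)>\hbar_N/2$. Take $\zeta\in C_c^\infty(B_{2R};[0,1])$ equal to one on $B_R$, and put
\[
 F_j(t)=\frac12\int\zeta^2|d(v_j(t)-\omega)|^2 .
\]
There is $0<\eta<\hbar_N/2$ such that, for large $j$, the inequality $F_j(t)\le\eta$ implies \eqref{eq:persist}. Indeed, a sequence of counterexamples with $F_j\to0$ would contradict either the convergence of the energy on $B_R$ or Lemma~\ref{lem:weights}.

We have $F_j(t_j)\to0$. At any fixed time $s\in(0,T_{\max})$ the map is smooth, so $F_j(s)\to\frac12\int\zeta^2|d\omega|^2>\eta$. Hence there is a last time $s_j<t_j$ with $F_j(s_j)=\eta$, and $s_j\to T_{\max}$. On $J_j$ we have $F_j\le\eta$, which gives \eqref{eq:persist}. By \eqref{eq:transport},
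\[
 \eta-o(1)\le\int_{J_j}\D+C\int_{J_j}\sqrt{\bar\beta_j\,\D}.
\]
The first integral tends to zero, and \eqref{eq:cost} follows.
\end{proof}

\subsection{Proof of the global existence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
In the setting of Proposition~\ref{prop:formation}, formulas \eqref{eq:potential} and \eqref{eq:persist} give $e^{-2\phi}\le Cr_j^{\gamma}$ on $\Psi_j(B_{2R})$ for $t\in J_j$. Thus $\bar\beta_j\le Cr_j^{\gamma-2}$. By \eqref{eq:cost} and Cauchy--Schwarz, $c^2\le Cr_j^{\gamma-2}t_j\int_{J_j}\D$. Consequently
\begin{equation}\label{eq:slow}
 r_j^{\gamma-2}t_j\to\infty\qquad\text{for every }0<\gamma<\gamma_*.
\end{equation}
Since $\gamma_*>2$, we may take $\gamma=2$ and conclude that $t_j\to\infty$. Proposition~\ref{prop:local} then excludes $T_{\max}<\infty$.

If \eqref{eq:rate} fails, there are $0<\epsilon<\hbar_N$, times $t_j\to\infty$, radii $r_j\le t_j^{-\nu}$ and points $x_j$ with
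\begin{equation}\label{eq:select}
 E(f(t_j);B_{r_j}(x_j))=\max_xE(f(t_j);B_{r_j}(x))=\epsilon .
\end{equation}
Pass to a tree sequence. A bubble of scale $o(r_j)$ would put energy at least $\hbar_N-o(1)$ in a ball of radius $r_j$. Hence $Z=\varnothing$ in the frame $(x_j,r_j)$, and a subsequence converges strongly in $H^1_{\rm loc}(\R^2)$ to a nonconstant harmonic map. Choosing $\gamma<\gamma_*$ with $\nu(\gamma-2)\ge1$ contradicts \eqref{eq:slow}.
\end{proof}

\section{Neck Analysis at Infinite Time}

In this section $f$ is a global solution. The coupling is arbitrary until Theorem~\ref{thm:identity}. We first show that the angular energy vanishes on every neck. This expresses $\NE$ through a continuous function of time, and Sard's theorem forces that function to converge. To prove $\NE=0$ it is then enough to find one good sequence of times.

\subsection{Angular energy at prescribed times}

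\begin{lemma}\label{lem:angular}
Let $t_j\to\infty$, and let $A_j$ be annuli satisfying \eqref{eq:neck}. Write an isothermal coordinate centered at $y_j$ as $z=e^{-s+i\theta}$. Then
\[
 \int_{A_j}|\partial_\theta f(t_j)|^2\,ds\,d\theta\to0 .
\]
\end{lemma}

\begin{proof}
No bound on the tension at time $t_j$ is available. We therefore compare each unit piece of the neck with a later slice, chosen separately for that piece.

Write $u(t)$ for $f(t)$ in the coordinates $(s,\theta)$. Choose integers $k_j^\pm=-\log\varrho_j^\mp+O(1)$ with $A_j\subset[k_j^-,k_j^+]\times S^1$. For an integer $k\in[k_j^-,k_j^+]$, put $P_l=(k-l,k+l)\times S^1$ and
\[
 e_k=E(u(t_j);P_6),\qquad d_k=\int_{t_j}^\infty\D_{P_6}\,dt .
\]
By \eqref{eq:neck} and bounded overlap,
\begin{equation}\label{eq:sums}
 \max_ke_k\to0,\qquad \sum_ke_k\le12E_0,\qquad \sum_kd_k\le12\bigl(E(t_j)-E_\infty\bigr)\to0 .
\end{equation}
The constants below do not depend on $j$ or $k$.

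\emph{The comparison time.}
Fix $k$ and take $U=P_6$. As long as $\int_{t_j}^t\bar\beta\le1$, estimate \eqref{eq:transport2} with $Q=0$ gives
\begin{equation}\label{eq:small}
 E(u(t);P_5)\le C(e_k+d_k).
\end{equation}
For large $j$ this is less than $\ep/4$. By \eqref{eq:active}, no active packet then has $B_{2q}(p)\subset P_5$. Thus every active packet satisfies $q+d(x,p)\ge ce^{-k}$ for $x\in P_4$. It follows that $q+d(y,p)\le C(q+d(x,p))$ for $x\in P_4$ and $y\in P_6$. By \eqref{eq:potential}, $\phi(x)\le\phi(y)+C$ and $\phi(x)\le C(1+k)$. Hence $\inf_{P_4}\beta\ge c\bar\beta$ at these times, and $\bar\beta$ has a positive lower bound independent of $t$.

There is therefore a compact interval $J$ starting at $t_j$ with $\int_J\bar\beta=1$. On it, $\int_J\bar\beta\,\|\tau(u)\|^2_{L^2(P_4)}\,dt\le Cd_k$. Choose $t'\in J$ so that $Q=u(t')$ satisfies $\|\tau(Q)\|_{L^2(P_4)}^2\le Cd_k$.

\emph{Transport to the time $t_j$.}
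The small-energy estimate \cite[Lemma~2.1]{WWZ} and \eqref{eq:small} give $\|dQ\|^2_{H^1(P_3)}\le C(e_k+d_k)$. Since $|\Delta Q|\le|\tau(Q)|+C|dQ|^2$ and $H^1\subset L^4$,
\[
 \|\Delta Q\|_{L^2(P_3)}\le C(\sqrt{d_k}+e_k).
\]
Apply \eqref{eq:transport2} with this $Q$ and a cutoff supported in $P_3$ and equal to one on $P_2$. As $F(t')=0$, the same bound holds for $\|d(u(t_j)-Q)\|_{L^2(P_2)}$. Writing now $u=u(t_j)$, we obtain
\begin{equation}\label{eq:dual}
 \Bigl|\int\langle du,d\varphi\rangle\Bigr|\le C(\sqrt{d_k}+e_k)\,\|\varphi\|_{H^1}
 \qquad\text{for }\varphi\in H_0^1(P_2;\R^L).
\end{equation}

\emph{Summation.}
Let $\bar u(s)$ be the mean of $u$ over $\{s\}\times S^1$. In the manner of \cite{SU,DT}, we test with $u-\bar u$. Let $\psi_k(s)=\psi_0(s-k)$ be a smooth partition of unity with $\operatorname{supp}\psi_0\subset(-1,1)$. Put $\psi=\sum_{k=k_j^-}^{k_j^+}\psi_k$, so that $\psi=1$ on $A_j$. The Poincar\'e inequality on circles gives $\|\psi_k(u-\bar u)\|_{H^1}\le C\sqrt{e_k}$. By \eqref{eq:dual} and \eqref{eq:sums},
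\[
 \Bigl|\int\langle du,d(\psi(u-\bar u))\rangle\Bigr|
 \le C\sum_k\bigl(\sqrt{d_ke_k}+e_k^{3/2}\bigr)\to0 .
\]
The integral on the left equals $\int\psi|d(u-\bar u)|^2+\int\psi'\langle u_s,u-\bar u\rangle$. The second term is $O(\max_ke_k)$, because $\psi'$ is supported at the two ends. The first term dominates $\int_{A_j}|u_\theta|^2$.
\end{proof}

\subsection{The area identity and the total neck energy}

\begin{lemma}\label{lem:sard}
The set $\mathcal S$ of finite sums $E(Q_*)+\sum_\alpha E(Q_\alpha)$, with $Q_*:\Sigma\to N$ and $Q_\alpha:S^2\to N$ harmonic, has Lebesgue measure zero.
\end{lemma}

\begin{proof}
Fix the number of spheres, and regard the collection as one harmonic map $Q$ on $\Sigma\sqcup S^2\sqcup\dots\sqcup S^2$. We use the Lyapunov--Schmidt reduction, as in \cite{Simon}. The functional $\mathcal F(\xi)=E(\exp_Q\xi)$ is smooth on small $C^{2,1/2}$ sections of $Q^*TN$. Its $L^2$ gradient $\mathcal M$ is a smooth map into $C^{0,1/2}$, and $D\mathcal M(0)$ is the self-adjoint elliptic Jacobi operator. Let $\Pi$ be the $L^2$ projection onto its finite-dimensional kernel $K$. Then $\mathcal M+\Pi$ has a smooth local inverse $\Xi$.

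Every small zero $\xi$ of $\mathcal M$ equals $\Xi(\Pi\xi)$. Hence $\mathcal F(\xi)$ is a critical value of the smooth function $\mathcal F\circ\Xi|_K$. By Sard's theorem these values form a null set. Smooth maps form a separable subset of $C^{2,1/2}$, so countably many such neighborhoods cover all harmonic maps.
\end{proof}

Let $\lambda_1,\lambda_2$ be the singular values of $df$, and put $\Area(f)=\int\lambda_1\lambda_2\,dA_h$. The tensor $\T(f)=f^*g_N-e(f)h$ is a multiple of the real part of the Hopf differential. Its operator norm is $|\T|=\frac12|\lambda_1^2-\lambda_2^2|$, so $|\T|\,dA_h$ is conformally invariant and
\begin{equation}\label{eq:hopf}
 e(f)-\lambda_1\lambda_2\le|\T(f)|\le e(f).
\end{equation}
Let $\mathcal H$ be the finite-dimensional space of trace-free, divergence-free symmetric $2$-tensors on $\Sigma$. A harmonic map on $\Sigma$ has $\T\in\mathcal H$, and a harmonic sphere has $\T=0$. The link between neck energy and the Hopf differential is familiar for harmonic and almost harmonic maps \cite{Parker,HRT,WWZ}.

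\begin{theorem}[Area identity and uniqueness of the neck energy]\label{thm:invariant}
Let $f$ be a global solution with any $\kappa>0$. Along every tree sequence,
\begin{align}
 \lim_{j\to\infty}\Area(f(t_j))&=\Area(Q_*)+\sum_\alpha E(Q_\alpha),\label{eq:area}\\
 \NE&=\lim_{t\to\infty}\operatorname{dist}_{L^1}\bigl(\T(f(t)),\mathcal H\bigr).\label{eq:formula}
\end{align}
In particular, the last limit exists, and neither $\NE$ nor $E(Q_*)+\sum_\alpha E(Q_\alpha)$ depends on the sequence.
\end{theorem}

\begin{proof}
The area of a neck is at most $\|\partial_sf\|_2\|\partial_\theta f\|_2$, which tends to zero by Lemma~\ref{lem:angular}. The differentials converge in $L^2$ on the cores, and the area of a harmonic sphere equals its energy. This proves \eqref{eq:area}.

Put $\T_j=\T(f(t_j))$. By \eqref{eq:hopf}, the integral of $|\T_j|$ over the necks tends to $\NE$. Its integral over the non-root cores tends to zero. On the root core, whose complement has $h$-area $o(1)$, we have $\|\T_j-\T(Q_*)\|_{L^1}\to0$. Hence
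\[
 \|\T_j-\mathsf H\|_{L^1}\to\NE+\|\T(Q_*)-\mathsf H\|_{L^1},
\]
uniformly for $\mathsf H$ in bounded subsets of $\mathcal H$. Since $\T(Q_*)\in\mathcal H$, the function $G(t)=\operatorname{dist}_{L^1}(\T(f(t)),\mathcal H)$ satisfies $G(t_j)\to\NE$.

The function $G$ is bounded and continuous, so its cluster values at infinity form an interval. Every sequence of times tending to infinity has a tree subsequence. By \eqref{eq:split}, the interval therefore lies in $E_\infty-\mathcal S$. Lemma~\ref{lem:sard} shows that it is a point.
\end{proof}

\subsection{The energy identity for unbranched trees}

A tree is \emph{unbranched} if every vertex, including the root, has at most one child. Equivalently, its bubbles can be numbered so that
\[
 r_j^{\alpha+1}=o(r_j^\alpha),\qquad d(x_j^\alpha,x_j^k)=O(r_j^\alpha).
\]

\begin{lemma}\label{lem:chain}
Let $(t_j)$ be an unbranched tree sequence with $k\ge1$, and let $(x_j,r_j)$ be equivalent to its innermost frame $(x_j^k,r_j^k)$.
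\begin{enumerate}
\item Every sequence of active packets $(p_j,q_j)$ of $f(t_j)$ with $q_j\to0$ has a subsequence equivalent to a bubble frame. Consequently, all active packets of $f(t_j)$ satisfy $d(p,x_j)+r_j\le Cq$, with $C$ independent of $j$.
\item One has
\[
 \NE\le C\liminf_{j\to\infty}|\log r_j|\,\bigl\|d(\cdot,x_j)\,\tau_h(f(t_j))\bigr\|_{L^2(\Sigma)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $(p_j,q_j)$ is orthogonal to all bubble frames. The limit map in this frame is constant. The set $Z$ has at most one point, since all bubbles of scale $o(q_j)$ lie within $o(q_j)$ of $x_j$. Along a subsequence, the rescaled energy measures thus converge to $m\delta_z$ with $m\ge0$. If $m=0$ or $|z|>2$, the packet mass tends to zero. Otherwise the packet moment tends to zero. Both cases contradict \eqref{eq:active}. Finally, if $(d(p_j,x_j)+r_j)/q_j\to\infty$, then $q_j\to0$ and no subsequence is equivalent to a bubble frame. This proves the last assertion.

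(2) All frames, and hence all necks, may be centered at $x_j$. Let $u=f(t_j)$ in an isothermal coordinate $z=e^{-s+i\theta}$ centered there. The Pohozaev identity reads
\[
 \int_{\{s\}\times S^1}\bigl(|u_s|^2-|u_\theta|^2\bigr)\,d\theta
 =2\int_{|z|<e^{-s}}\langle\tau(u),z\cdot\nabla u\rangle\,dx ,
\]
with Euclidean quantities on the right. The right side is at most $C\sqrt{E_0}\,\|d(\cdot,x_j)\tau_h(f(t_j))\|_2$. Enlarge each neck by a bounded factor to a coordinate annulus; this preserves \eqref{eq:neck}. The total $s$-length of these annuli is at most $|\log r_j|+O(1)$. Integrate in $s$ and apply Lemma~\ref{lem:angular}.
\end{proof}

The logarithm in this estimate is removed by the divergence of $\sum1/n$. The selection resembles that of an entropy condition for approximations of the Dirichlet energy; compare \cite{Lamm}.

\begin{theorem}[Energy identity]\label{thm:identity}
Let $\kappa>\kappa_*$, and suppose that every tree sequence of $f$ is unbranched. Then, along every tree sequence,
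\[
 E_\infty=E(Q_*)+\sum_\alpha E(Q_\alpha).
\]
The hypothesis holds if $E(Q_*)+\sum_\alpha E(Q_\alpha)<2\hbar_N$ for one tree sequence, and in particular if $E(f_0)<2\hbar_N$.
\end{theorem}

\begin{proof}
Under the last condition, Theorem~\ref{thm:invariant} shows that no tree has two bubbles. It remains to prove the identity. Suppose that the common value of $\NE$ is positive. Then every tree has a bubble, by Proposition~\ref{prop:tree}(1).

\emph{A bubble formed with little dissipation.}
For large $n$, let $T_n$ be the first time at which
\[
 \max_xE\bigl(f(t);B_{e^{-n}}(x)\bigr)=\hbar_N/3 .
\]
These times are finite and nondecreasing, and they tend to infinity. For each fixed $m$ we have $\sum_n(E(T_{n-m})-E(T_n))\le mE_0$. Since $\sum1/n=\infty$, there are $n_j\ge2j$ with
\begin{equation}\label{eq:cheap}
 n_j\bigl(E(T_{n_j-j})-E(T_{n_j})\bigr)\to0 .
\end{equation}
Put $t_j=T_{n_j}$ and $r_j=e^{-n_j}$, and choose $x_j$ as in \eqref{eq:select} with $\epsilon=\hbar_N/3$. As shown there, a subsequence converges strongly in this frame to a nonconstant harmonic map.

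Apply Proposition~\ref{prop:formation} with $\gamma=2$. At time $s_j$, the ball $B_{2Rr_j}(x_j)$ has energy greater than $\hbar_N/2$. Thus $s_j\ge T_{n_j-j}$ for large $j$, and \eqref{eq:cheap} gives $n_j\int_{J_j}\D\to0$. Let $t_j'\in J_j$ minimize $\D/\bar\beta_j$. By \eqref{eq:cost},
\begin{equation}\label{eq:good}
 c\,n_j\sqrt{\frac{\D(t_j')}{\bar\beta_j(t_j')}}
 \le n_j\int_{J_j}\sqrt{\frac{\D}{\bar\beta_j}}\,\sqrt{\bar\beta_j\,\D}\,dt
 =n_j\int_{J_j}\D\,dt\to0 .
\end{equation}

\emph{The potential at the selected times.}
Pass to a tree subsequence of $(t_j')$. Since $t_j'\le T_{n_j}$, it has no bubble of scale $o(r_j)$. By \eqref{eq:persist}, its limit in the frame $(x_j,r_j)$ is nonconstant. This frame is therefore equivalent to the innermost one, and Lemma~\ref{lem:chain} applies.

Let $x\in\Sigma$ and $y\in\Psi_j(B_{2R})$. By Lemma~\ref{lem:chain}(1), for active packets at time $t_j'$ the quantity $q+d(x,p)$ is comparable to $q+d(x,x_j)$, and $q+d(y,p)$ is comparable to $q$. Hence \eqref{eq:potential} and \eqref{eq:persist} give
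\begin{align*}
 2\phi(x)-2\phi(y)&=-\frac\kappa\pi\int\log\Bigl(1+\frac{d(x,x_j)}q\Bigr)d\Lambda_{f(t_j')}+O(1)\\
 &\le-2\log\Bigl(1+\frac{d(x,x_j)}{Rr_j}\Bigr)+O(1).
\end{align*}
It follows that $d(x,x_j)^2e^{2\phi(x)}\le Cr_j^2\inf_ye^{2\phi(y)}\le C/\bar\beta_j(t_j')$. Therefore
\[
 \bigl\|d(\cdot,x_j)\,\tau_h(f(t_j'))\bigr\|_2^2\le C\,\D(t_j')/\bar\beta_j(t_j').
\]
Since $|\log r_j|=n_j$, Lemma~\ref{lem:chain}(2) and \eqref{eq:good} give $\NE=0$ along $(t_j')$, a contradiction.
\end{proof}

\section{Sharpness and Failure of the No-Neck Property}

The target in our example keeps the bubble away from the root. Such a separation was used to force finite-time blow-up of the ordinary flow by Topping \cite{Topping}, with a warped product, and by Chen and Li \cite{CL}.

Let $(\Sigma,h)$ be any closed oriented surface of positive genus. Fix a homotopically nontrivial harmonic map $\vartheta_0:\Sigma\to\R/2\pi\mathbb Z$. On $N=(\R/2\pi\mathbb Z)^2\times S^2$, with points $(y,\vartheta,\sigma)$, take the real-analytic metric
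\[
 g_N=\ell^2dy^2+w_0(y)\,d\vartheta^2+w_1(y)\,g_{S^2},\qquad
 w_0=\frac{2-\cos y}{E(\vartheta_0)},\quad w_1=1+\ell^2(1+\cos y),
\]
where $\ell$ is a large constant. Let $E_0=6\pi$, and take any packet data as in Section~2.

\begin{theorem}\label{thm:example}
There is a nonempty open set of initial maps in $H^3(\Sigma,N)$, independent of $\kappa$ and of the packet data, for which the following hold.
\begin{enumerate}
\item If $0<\kappa<\kappa_*$, then $T_{\max}<\infty$.
\item If $\kappa>\kappa_*$, then every tree sequence has exactly one bubble and $\NE=0$. The images of the root and the bubble are at distance at least $\pi\ell$.
\item If $\kappa>\kappa_*$ and $0<\nu<\nu_*$, then
$\limsup_{t\to\infty}\sup_xE(f(t);B_{t^{-\nu}}(x))\ge4\pi$.
\end{enumerate}
Thus neither $\kappa_*$ nor $\nu_*$ can be lowered in Theorem~\ref{thm:global}.
\end{theorem}

We use the theorem of Wang, Wei and Zhang \cite[Theorem~1.1]{WWZ}. It concerns maps from a disk to $N$ with bounded energy and with tension bounded in $L^p$ for some $p>1$, converging strongly in $H^1$ away from the center. Along a subsequence, the lost energy is the sum of the energies of finitely many harmonic spheres, and the images of these spheres and of the weak limit form a connected set.

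\subsection{Harmonic maps of low energy}

The harmonic map equations for $N$ are
\begin{equation}\label{eq:system}
 \begin{gathered}
 2\ell^2\Delta y=w_0'|d\vartheta|^2+w_1'|d\sigma|^2,\\
 \operatorname{div}(w_0\,d\vartheta)=0,\qquad
 \operatorname{div}(w_1\,d\sigma)+w_1|d\sigma|^2\sigma=0 .
 \end{gathered}
\end{equation}

\begin{lemma}\label{lem:spheres}
For large $\ell$, every nonconstant harmonic sphere of energy at most $6\pi$ is a conformal diffeomorphism onto a slice $\{\pi\}\times\{\vartheta\}\times S^2$. Consequently $\hbar_N=4\pi$, and every such sphere, viewed as a map of $\R^2$, has packet weight $\W_*$.
\end{lemma}

\begin{proof}
On $S^2$ the component $\vartheta$ lifts to $\R$, so it is constant by \eqref{eq:system}. Then $(y,\sigma)$ is a branched minimal sphere for the metric $\ell^2dy^2+w_1g_{S^2}$. After division by $\ell^2$, this metric converges smoothly on $\{|y|\le1\}$ to $dy^2+(1+\cos y)g_{S^2}$ as $\ell\to\infty$. By the monotonicity formula, a minimal sphere meeting $\{y=0\}$ has area at least $c\ell^2$, which exceeds $6\pi$ for large $\ell$.

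Hence $y$ takes values in $(0,2\pi)$, where $(y-\pi)w_1'(y)\ge0$ with equality only at $\pi$. Testing the first equation with $y-\pi$ gives $y\equiv\pi$. Thus $\sigma:S^2\to S^2$ is harmonic with energy $4\pi|\deg\sigma|\le6\pi$, so it has degree $\pm1$. On $\R^2$, its energy measure is $4(1+|\xi|^2)^{-2}d\xi$ up to a similarity.
\end{proof}

Let $\mathcal C$ be the class of maps $\Sigma\to N$ for which $d\vartheta$ has the same periods as $d\vartheta_0$. It is closed under weak $H^1$ convergence. Maps in $\mathcal C$ have energy at least $1$, and equality forces $y\equiv0$ and $d\sigma=0$. If also $\deg\sigma=1$, the energy is strictly greater than $1+4\pi$, since equality would force $y$ to equal both $0$ and $\pi$.

\begin{lemma}\label{lem:roots}
There is $0<\eta<1$ with the following properties.
\begin{enumerate}
\item Every harmonic map in $\mathcal C$ of energy less than $1+\eta$ has $y\equiv0$.
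\item No harmonic map in $\mathcal C$ with $\deg\sigma=1$ has energy less than $1+4\pi+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Harmonic maps in $\mathcal C$ with energies tending to $1<\hbar_N$ cannot bubble. A subsequence converges smoothly to a map with $y\equiv0$ and $\sigma$ constant. For its late terms, $\sigma$ lies in an open hemisphere, so integrating the last equation in \eqref{eq:system} gives $d\sigma=0$. They also have $|y|<1$, and testing the first equation with $y$ gives $y\equiv0$.

(2) A sequence of such maps with energies tending to $1+4\pi$ has no strongly convergent subsequence, because that value is not attained. So it bubbles. Its weak limit has energy at most $1$ and lies in $\{y=0\}$, while its bubbles lie in $\{y=\pi\}$. This contradicts the connectedness in \cite{WWZ}.
\end{proof}

\subsection{Proof of the sharpness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
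Take the initial maps in $\mathcal C$ with $\deg\sigma=1$ and $E(f_0)<1+4\pi+\eta$. To see that they exist, let $\vartheta=\vartheta_0$ and work in a small ball $B_\varrho$. Let $y$ be a smooth logarithmic cutoff equal to $\pi$ on $B_{\varrho^2}$ and to $0$ outside $B_\varrho$. Let $\sigma$ have degree one, be constant outside $B_{\varrho^2}$, and have energy at most $4\pi+\varrho$. The total energy tends to $1+4\pi$ as $\varrho\to0$.

\emph{The limiting trees.}
Suppose that the solution is global, with any $\kappa>0$. Strong $H^1$ convergence preserves $\deg\sigma$, so every tree has a bubble by Lemma~\ref{lem:roots}(2). The energy allows only one. It lies in $\{y=\pi\}$ by Lemma~\ref{lem:spheres}, and the root lies in $\{y=0\}$ by Lemma~\ref{lem:roots}(1). Together with Theorems~\ref{thm:global} and~\ref{thm:identity}, this proves~(2). By \cite{WWZ} and Lemma~\ref{lem:spheres}, it also shows that along every tree sequence
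\begin{equation}\label{eq:unbounded}
 \|\tau_h(f(t_j))\|_{L^p}\to\infty\qquad\text{for every }p>1 .
\end{equation}

\emph{An upper bound for the tension.}
Since $\D$ is integrable, there is a tree sequence with $t_j\D(t_j)\to0$. Let $(x_j,r_j)$ be its bubble frame, in which the convergence is strong on all compact sets. By Lemma~\ref{lem:chain}(1), there are $c>0$ and a compact $\mathcal K$ such that, for large $j$, every active packet with $q<c$ belongs to $\mathcal K_j$. Fix $\gamma>\gamma_*$. Lemmas~\ref{lem:weights} and~\ref{lem:spheres} give $\kappa\Lambda_{f(t_j)}(\mathcal K_j)\le\pi\gamma$ for large $j$. By \eqref{eq:potential},
\[
 e^{2\phi}\le C\bigl(r_j+d(\cdot,x_j)\bigr)^{-\gamma}\qquad\text{at time }t_j.
\]
For $b>1$ and $p=2b/(b+1)>1$, H\"older's inequality yields
\begin{equation}\label{eq:holder}
 \|\tau_h(f(t_j))\|_{L^p}^2\le\D(t_j)\,\|e^{2\phi}\|_{L^b}
 \le\frac C{t_j}\bigl\|(r_j+d(\cdot,x_j))^{-\gamma}\bigr\|_{L^b}.
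\end{equation}

If $\kappa<\kappa_*$, then $\gamma_*<2$, and we can arrange $\gamma b<2$. The right side of \eqref{eq:holder} is then bounded, contradicting \eqref{eq:unbounded}. So the solution is not global, which proves~(1).

If $\kappa>\kappa_*$ and $\nu<\nu_*$, choose $\gamma>\gamma_*$ and $b>1$ with $\nu(\gamma-2/b)\le1$. The right side of \eqref{eq:holder} is at most $Ct_j^{-1}r_j^{2/b-\gamma}$. Hence \eqref{eq:unbounded} forces $r_j=o(t_j^{-\nu})$. The ball $B_{t_j^{-\nu}}(x_j)$ then has energy at least $4\pi-o(1)$, which proves~(3).
\end{proof}

\end{document}
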